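# The optimal convergence rate for critical exponents of hyperbolic surfaces with long boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Talbott compared the critical exponent of a Weil–Petersson random surface, with boundary lengths of order $L$, to that of a Kontsevich random ribbon graph, with error $O(L^{-13/12})$. We show that the true order is $L^{-3}\log L$, and we compute the leading constant for generic boundary ratios. The main tool is an exact formula for the density of the Weil–Petersson volume with respect to the Kontsevich volume. This density always exceeds 1.

## 1. Introduction

Fix $g\ge0$ and $n\ge1$ with $d=3g-3+n\ge1$. Among hyperbolic surfaces with boundary this excludes only the pair of pants, whose moduli space is a point. For $\mathbf L=(L_1,\dots,L_n)$, the spine construction [BE, Lu] identifies each $X\in\mathcal M_{g,n}(\mathbf L)$ with a metric ribbon graph $\Gamma$ whose faces have lengths $L_i$.

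The moduli space therefore carries both the Weil–Petersson volume $\nu_{WP}$ and the Kontsevich volume $\nu_K$. Write $V,V_K$ for their total masses, $\mu_{WP},\mu_K$ for the normalized measures, and $\mathbb E_{WP},\mathbb E_K$ for the expectations. The critical exponents $\delta_X\le1$ and $\delta_\Gamma$ are the exponential growth rates of the numbers of closed geodesics. For a 1-Lipschitz function $f$ with $f(0)=0$, put
$$\mathcal E_f(\mathbf L)=\int\Big|f(\delta_X)-f(\delta_\Gamma)\frac{d\mu_K}{d\mu_{WP}}\Big|\,d\mu_{WP}.$$

### Previous results

Mondello [Mo] and Do [Do] proved that the rescaled Weil–Petersson form converges pointwise to the Kontsevich form. Talbott's main theorem [T] states that
$$\mathcal E_f=O(L^{-13/12})\qquad\text{if }L/K\le L_i\le KL\text{ for all }i.$$
For $\mathbf L=L\lambda$, he deduces that $L\delta_X$ converges in mean and in Wasserstein distance at rate $L^{-1/12}$. To my knowledge these are the best known bounds. Individual degenerating families are studied in [DM, LMPT].

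The lack of uniform bounds on $J=d\nu_{WP}/d\nu_K$ was pointed out in [BCDGW]. Talbott showed that $1/J=O(1)$ when $\Gamma$ has no short geodesic, and that $J=1+O(e^{-\eta/2})$ when all edges have length at least a large number $\eta$.

### New results

**Theorem 1.** Fix $K\ge1$. There are $c,C>0$, depending only on $g,n,K$, such that for large $L$ and $L/K\le L_i\le KL$,
$$c\,\frac{\log L}{L^3}\le \mathcal E_{\rm id}(\mathbf L)\le\sup_f\mathcal E_f(\mathbf L)\le C\,\frac{\log L}{L^3}.$$

Both rescaled rates therefore improve from $L^{-1/12}$ to $L^{-2}\log L$.

Call $\lambda\in\mathbb R_{>0}^n$ *non-resonant* if $\sum w_i\lambda_i\neq0$ for every nonzero $w\in\{0,\pm1\}^n$. This is automatic when $n=1$.

**Theorem 2.** Let $\lambda$ be non-resonant. As $L\to\infty$,
$$\mathcal E_{\rm id}(L\lambda)\sim\frac{\pi^2}{3}\,\mathfrak c(\lambda)\,\frac{\log L}{L^3},$$
where $\mathfrak c(\lambda)\in(0,\infty)$ is the explicit integral (15). For the one-holed torus, $\mathcal E_{\rm id}(L)\sim16\pi^2L^{-3}\log L$.

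Moreover, the Wasserstein distance between the $\mu_{WP}$-law of $L\delta_X$ at $L\lambda$ and the $\mu_K$-law of $\delta_\Gamma$ at $\lambda$ is $O(L^{-2})$.

I do not claim a matching lower bound for the Wasserstein distance.

Both theorems rest on the following result, which holds for all positive boundary lengths. The orthogeodesics dual to a trivalent spine cut $\partial X$ into segments. Let $b_{\min}$ be the length of the shortest one.

**Theorem 3.** At every trivalent spine, $J=\det(GQ)^{-1/2}$, where $G$ and $Q$ are the explicit matrices (1). Furthermore,
$$1<J\le\coth^{2d}(b_{\min}/2).$$
Consequently $d_{TV}(\mu_{WP},\mu_K)\le1-V_K/V\le C_{g,n}(\max_iL_i)^{-2}$.

Throughout, a *reduced* path is a non-backtracking one, and a *cycle* is an embedded circle. Implied constants depend only on $g,n,K$, and in Section 6 also on $\lambda$.

## 2. The density

### 2.1 Coordinates and cited facts

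Outside a set that is null for both measures, $\Gamma$ is trivalent [T, Appendix B]. We always assume this. Its edge set $E$ has $N=2d+n$ elements. The dual orthogeodesic arcs, of lengths $a_e$, cut $X$ into right-angled hexagons, one for each vertex.

Give $\partial X$ the boundary orientation. In a hexagon $H$, number the arcs so that the boundary sides run from 1 to 2, from 2 to 3, and from 3 to 1. Let $b_i$ be the length of the boundary side opposite arc $i$, and put
$$\sigma=\tfrac12(b_1+b_2+b_3),\qquad t_i=\sigma-b_i.$$
The length of an edge of $\Gamma$ is $\ell_e=t+t'$, where $t,t'$ are the values of $t_i$ on the two sides of its arc [Lu].

Let $\iota_H:\mathbb R^E\to\mathbb R^3$ be restriction to the arcs of $H$. Set
$$B_0=\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix},\qquad B=\sum_H\iota_H^{\top}B_0\,\iota_H.$$
For $y,z$ on the $i$-th boundary circle, at oriented distance $\overline{yz}\in[0,L_i)$, let
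$$\mathcal G(y,z)=\frac{\cosh(L_i/2-\overline{yz})}{2\sinh(L_i/2)}.$$
Put $\mathcal G=0$ for points on different circles. This is the Green function of $-\partial^2+1$ on $\partial X$. Write $\partial e$ for the two endpoints of arc $e$.

We use three known results. The overall signs of the Poisson brackets play no role.

* **Kontsevich** [Ko]; see also [Mo, Do]. The matrix $B$ has rank $2d$, and its kernel is spanned by the $dL_i$. On each cell, $\nu_K$ is the Liouville measure of the bracket $\{\ell_e,\ell_{e'}\}=\frac12B_{ee'}$.

* **Mondello** [Mo, main theorem]. The measure $\nu_{WP}$ is the Liouville measure of the bracket
$$\{a_e,a_{e'}\}=P_{ee'}:=\sum_{y\in\partial e,\ z\in\partial e',\ y\ne z}\partial_y\mathcal G(y,z),$$
whose symplectic leaves are the level sets of $\mathbf L$.

* **Mirzakhani** [Mi1, Mi2]. The volume $V$ is a polynomial of degree $d$ in the $L_i^2$, in which every monomial of degree at most $d$ has a positive coefficient. Its top homogeneous part is $V_K$ (see also [Do]). The expected number of ordered $k$-component multicurves of a given type, with lengths in $dx_1\cdots dx_k$, is a positive constant times $V^{-1}V_{\rm cut}\prod x_j\,dx_j$. Here $V_{\rm cut}$ is the moduli volume of the cut surface.

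Put $C_i=\coth b_i$ and $S_i=1/\sinh b_i$, and let
$$G_H=\begin{pmatrix}C_2+C_3&S_3&S_2\\S_3&C_1+C_3&S_1\\S_2&S_1&C_1+C_2\end{pmatrix}.$$
This matrix is positive definite, since $C_i>S_i$. The matrices of Theorem 3 are
$$G_{ee'}=\sum_{y\in\partial e,\ z\in\partial e'}\mathcal G(y,z),\qquad Q=\sum_H\iota_H^{\top}G_H^{-1}\iota_H.\tag{1}$$
Finally, $T$ denotes the diagonal matrix with entries $T_e=\tanh(a_e/2)$, on either $\mathbb R^E$ or $\mathbb R^3$.

### 2.2 Two identities in a hexagon

For $\{i,j,l\}=\{1,2,3\}$, the hexagon cosine law gives
$$\sinh^2\frac{a_i}2=\frac{\cosh t_j\cosh t_l}{\sinh b_j\sinh b_l},\qquad \cosh^2\frac{a_i}2=\frac{\cosh t_i\cosh\sigma}{\sinh b_j\sinh b_l}.\tag{2}$$
Hence $k_l:=T_iT_j=\cosh t_l/\cosh\sigma$. The addition formulas, applied to $t_i=\sigma-b_i$, $\sigma=b_j+t_j$ and $t_l=b_i-t_j$, yield
$$S_ik_i=C_i-\tanh\sigma,\qquad (C_i+C_j)k_j=S_j+S_ik_l.\tag{3}$$

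Let $\psi$ be a function on the three boundary sides of $H$. At arc $i$, one side ends and another starts. Let $v_i$ be the sum of the two values of $\psi$ there, and $v_i'$ the sum of the two oriented derivatives. Let $\Delta_i$ be the value on the ending side minus the value on the starting side.

**Lemma 4.** In each hexagon:

(a) $da=-G_HT\,dt$.

(b) If $\psi''=\psi$ on each side, then $2G_H^{-1}v'=\Delta+TB_0Tv$.

*Proof.* (a) Logarithmic differentiation of the first formula in (2) gives $\partial a_1/\partial t_1=-(C_2+C_3)T_1$. The second formula gives
$$T_1\,\partial a_1/\partial t_2=\tanh\sigma-C_3=-S_3T_1T_2.$$
The other entries follow by symmetry.

(b) By linearity and cyclic symmetry, assume $\psi$ is supported on the side from arc 1 to arc 2, with end values $\alpha,\beta$. Then
$$v'=\alpha(-C_3,-S_3,0)+\beta(S_3,C_3,0),$$
$$\Delta+TB_0Tv=\alpha(-1,-k_3,k_2)+\beta(k_3,1,-k_1).$$
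By (3), $G_H$ sends $(-1,-k_3,k_2)$ to $2(-C_3,-S_3,0)$, and $(k_3,1,-k_1)$ to $2(S_3,C_3,0)$. ∎

### 2.3 Proof of Theorem 3

**The bracket in edge coordinates.** For $w\in\mathbb R^E$, let
$$\psi=\sum_ew_e\sum_{z\in\partial e}\mathcal G(\cdot,z).$$
Its derivative jumps by $-w_e$ at both endpoints of arc $e$. A hexagon sees a left derivative at one endpoint and a right derivative at the other. Their sum therefore equals the sum of the averaged one-sided derivatives. Thus $v=\iota_HGw$ and $v'=\iota_HPw$.

Sum Lemma 4(b) over the hexagons. The terms $\Delta$ cancel because $\psi$ is continuous, so
$$2QP=TBTG.$$
Lemma 4(a) gives $d\ell=-T^{-1}Q\,da$. In the coordinates $\ell$, the Weil–Petersson bracket therefore has matrix
$$T^{-1}QPQT^{-1}=\tfrac12BA,\qquad A=T(GQ)T^{-1}.\tag{4}$$

**The spectrum of $A$.** We use Dirichlet–Neumann bracketing for the energy $\int(\phi'^2+\phi^2)$. In a Hilbert space, the least squared norm of a vector on which independent functionals take prescribed values is given by their inverse Gram matrix. The reproducing kernel of $H^1(\partial X)$ is $\mathcal G$, so
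$$v^{\top}G^{-1}v=\min\Big\{\int_{\partial X}(\phi'^2+\phi^2):\ \sum_{y\in\partial e}\phi(y)=v_e\text{ for all }e\Big\}.$$

On an interval of length $b$, the reproducing kernel at the endpoints has diagonal entries $\coth b$ and off-diagonal entries $1/\sinh b$. So $G_H$ is the Gram matrix of the functionals $v_1,v_2,v_3$ on $H$. It follows that $v^\top Qv$ is the same minimum as above, except that $\phi$ may jump at arc endpoints and the constraints are imposed in each hexagon separately.

In particular, $Q\le G^{-1}$. Equality holds at $v$ exactly when the unique minimizer of the relaxed problem is continuous.

That minimizer has equal outward derivatives on the two sides of $H$ meeting a given arc, since both equal the Lagrange multiplier. Hence $v'=0$, and Lemma 4(b) gives $\Delta=-TB_0T\iota_Hv$. The minimizer is continuous exactly when the two values of $\Delta$ at each arc add to zero, that is, when $BTv=0$. So the 1-eigenspace of $A$ is exactly $\ker B$.

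The least energy on an interval of length $b$ with end values $\alpha,\beta$ is
$$(\alpha^2+\beta^2)\coth b-2\alpha\beta/\sinh b.$$
This lies between $\tanh(b/2)(\alpha^2+\beta^2)$ and $\coth(b/2)(\alpha^2+\beta^2)$. The squares of the four end values at arc $e$ sum to at least $v_e^2$, with equality when all four equal $v_e/2$. Therefore
$$\tanh(b_{\min}/2)\,I\le Q\le G^{-1}\le\coth(b_{\min}/2)\,I.$$
The matrix $GQ$ is diagonalizable, so the remaining $2d$ eigenvalues of $A$ lie in $[\tanh^2(b_{\min}/2),1)$.

**Conclusion.** Both brackets are nondegenerate forms on the cotangent space $\mathbb R^E/\ker B$. The Liouville density is the inverse square root of the determinant of the bracket. By (4), $J=(\det A)^{-1/2}$, which gives the formula and both bounds.

Since $\mu_{WP}\ge(V_K/V)\mu_K$, the total variation distance is at most $1-V_K/V$. Mirzakhani's polynomiality gives the last inequality. ∎

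## 3. Lengths and critical exponents

Put $\varsigma=\min(1,\operatorname{sys}X)$ and $\mathsf a(x)=2\log\coth(x/4)$. Closed geodesics of $X$ correspond to cyclically reduced closed paths in $\Gamma$. Following [T], call a passage through an edge a *hop* if the path turns left at one end of the edge and right at the other. The next lemma refines the length comparisons in [T].

**Lemma 5.**

(a) $a_e\le\mathsf a(\ell_e)$, and both summands of $\ell_e=t+t'$ are at least $(\ell_e-3)/2$.

(b) $a_e\le C/\varsigma$ and $b_{\min}\ge e^{-C/\varsigma}$.

(c) $\ell_\Gamma(\gamma)\le\ell_X(\gamma)\le\ell_\Gamma(\gamma)+\sum_{e\in\gamma}a_e$, with edges counted with multiplicity. For an interior simple geodesic, also $\ell_\Gamma(\gamma)\le\ell_X(\gamma)^2/2$.

(d) If $b_{\min}\ge1$ and $\gamma$ traverses $N(\gamma)$ edges, then
$$\ell_X(\gamma)=\ell_\Gamma(\gamma)+\sum_{\rm hops}2\log\cosh(a_e/2)+O\big(N(\gamma)e^{-b_{\min}}\big).$$

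*Proof.* (a) Let $r$ be the distance from a spine vertex to $\partial X$, and put $\tau_i=\tanh t_i$. The vertex lies on the perpendicular bisector of each of its three arcs. Its nearest boundary points lie at signed distance $t_i$ from arc $i$. The Lambert quadrilateral formula and (2) give
$$\tanh r=T_i\cosh t_i,\qquad \sinh^{-2}r=\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_1.\tag{5}$$
One of $t,t'$ is at least $\ell_e/2$. Hence $T_e\le1/\cosh(\ell_e/2)$, which is the first claim.

By (5), $1/2<\tanh r<1$. So $\cosh t'\le2\cosh t$, and $|t'|\le|t|+\log4$. If $\tau_1<0$, then $\tau_2,\tau_3>0$, and (5) gives $|\tau_1|<\tau_2\tau_3/(\tau_2+\tau_3)<1/2$. Thus always $|t|\le t+\log3$, and $\ell_e\le2t+\log12<2t+3$.

(b) A shortest segment from the vertex to $\partial X$ contains the centres of $\lfloor r/\varsigma\rfloor$ disjoint embedded discs of radius $\varsigma/2$. The area of $X$ is fixed, so $r\le C/\varsigma$. By (5), $a_e\le2r$. Since $0<\tau_1+\tau_2\le b_3$ and $\tau_1\tau_2\le(\tau_1+\tau_2)/2$, we also get $\sinh^{-2}r\le\frac32b_3$.

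(c) In each hexagon it crosses, $\gamma$ joins two arcs. The distance between them is the length $b$ of the boundary side joining them, and these lengths sum to $\ell_\Gamma(\gamma)$. This gives the lower bound. Following these boundary sides, and crossing an arc at each hop, gives a homotopic curve and the upper bound.

If $\gamma$ is interior and simple, the collar lemma keeps it at distance at least $w$ from $\partial X$, where $\cosh w=\coth(\ell_X(\gamma)/2)$. Projection onto the boundary sides contracts length by a factor of at least $\cosh w$. This gives the last claim.

(d) Transport a frame along the curve just described. Its holonomy is a product of $N(\gamma)$ matrices
$$e^{b/2}\cosh(a/2)\begin{pmatrix}1&\pm\tanh(a/2)\\\pm\tanh(a/2)&1\end{pmatrix}\begin{pmatrix}1&0\\0&e^{-b}\end{pmatrix},$$
where $a=a_e$ at a hop and $a=0$ otherwise. Without its scalar factor, each matrix preserves the cone $|v_2|\le v_1$ and multiplies $v_1$ by a number in $[1-e^{-b},1+e^{-b}]$. The product has spectral radius $e^{\ell_X(\gamma)/2}$. Iterating it on the cone proves the claim. ∎

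Write $\delta(\ell)$ for the critical exponent of a fixed trivalent graph with edge lengths $\ell$. Define two scales:

* $s_1$ is the least $s$ such that the edges of length at most $s$ contain a cycle;
* $s_2$ is the least $s$ such that they contain a connected subgraph with first Betti number 2.

**Lemma 6.**

(a) $0\le-\partial\delta/\partial\ell_e\lesssim1/(s_1s_2)$.

(b) If $\gamma,\omega$ are noncommuting loops at a common base point, of lengths $|\gamma|,|\omega|$, then $\delta\ge\log k/(k|\gamma|+|\omega|)$ for every integer $k\ge1$.

*Proof.* (a) Every reduced path with $N$ edges contains an edge of length at least $s_1$. Hence $\delta s_1\le N\log2$.

For oriented edges, put $\mathcal A_{ee'}=e^{-\delta\ell_{e'}}$ if $ee'$ is a reduced path, and $0$ otherwise. This irreducible matrix has Perron eigenvalue 1. Let $q$ be a right Perron vector. Let $\pi$ be the stationary law of the Markov chain with transitions $\mathcal A_{ee'}q_{e'}/q_e$, summed over the two orientations of each edge. First-order perturbation of the eigenvalue gives
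$$-\frac{\partial\delta}{\partial\ell_e}=\frac{\delta\,\pi(e)}{\sum_{e'}\pi(e')\ell_{e'}}\le\frac{\delta}{s_2\,\pi(\Lambda)},\qquad\Lambda=\{e':\ell_{e'}\ge s_2\}.$$

Each component of the complement of $\Lambda$ contains at most one cycle. A reduced path there runs around that cycle, apart from at most $N$ edges at each end. To avoid $\Lambda$ for $(j+3)N$ steps, the chain must therefore make $j$ full turns starting at step $N+1$. The factors $q$ telescope, so this has probability at most $e^{-j\delta s_1}$.

The mean return time to $\Lambda$ is thus $O(1/(\delta s_1))$. Kac's formula gives $\pi(\Lambda)\gtrsim\delta s_1$, as required.

(b) The loops generate a free group of rank two. The $k^j$ words $\gamma^{i_1}\omega\cdots\gamma^{i_j}\omega$ with exponents in $\{1,\dots,k\}$ are distinct, and each has length at most $j(k|\gamma|+|\omega|)$. ∎

Integrating (a) gives
$$\delta(\ell)-\delta(\ell+u\mathbf 1)\lesssim s_2^{-1}\log(1+u/s_1).$$
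Let $m_1\le m_2\le\cdots$ be the ordered edge lengths. First take $u=s_2$ and use $\delta(\ell+s_2\mathbf 1)\le(\log2)/s_2$. Then take $u=\mathsf a(m_1)$ and use Lemma 5(a),(c). We obtain
$$\delta_\Gamma\lesssim\frac{\log(1+s_2/s_1)}{s_2}\lesssim\frac1{\sqrt{s_1s_2}},\tag{6}$$
$$0\le\delta_\Gamma-\delta_X\lesssim\frac1{s_2}\log\Big(1+\frac{\mathsf a(m_1)}{s_1}\Big)\le\frac{\mathsf a(m_1)}{s_1s_2}.\tag{7}$$

## 4. Short edges

From now on, $L$ is large and $L/K\le L_i\le KL$. Let $p$ be the minimum of $\max(\ell_e,\ell_{e'})$ over pairs of distinct half-edges at a common vertex, where $e,e'$ are their edges. Then
$$m_1\le p\le s_1\le s_2\le KL,$$
and Lemma 5(a) gives $b_{\min}\ge p/2-3$.

**Lemma 7.** For nonnegative nonincreasing functions $f_1,f_2,f_3$,
$$\mathbb E_K[f_1(m_1)f_2(p)f_3(s_2)]\lesssim L^{-4}\int_0^{KL}\!f_1(x)\,dx\int_0^{KL}\!f_2(y)\,dy\int_0^{KL}\!f_3(z)\,z\,dz.$$

*Proof.* By the layer-cake formula, it suffices to show
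$$\mu_K(m_1\le x,\ p\le y,\ s_2\le z)\lesssim xyz^2/L^4\qquad(x\le y\le z).\tag{8}$$

Fix a cell. The *rank* of an edge set $S$ is the rank of the coordinates $(\ell_e)_{e\in S}$ on the tangent space to the cell. The cell has dimension $2d$ and diameter $O(L)$, and $V_K\asymp L^{2d}$. So any $k$ independent coordinates have joint density $O(L^{-k})$.

For small $c$, the edges of length at most $cL$ do not contain the whole boundary of any face. In particular they contain no loop edge. We claim that a set $S$ containing no face boundary has:

* rank 1 if it is a single edge;
* rank 2 if it consists of two adjacent edges;
* rank at least 4 if it is connected, has no leaves, and has first Betti number 2.

For $(g,n)=(1,1)$ the only constraint is $\ell_1+\ell_2+\ell_3=L_1/2$, and the claim is clear. Otherwise $\Gamma$ has at least four vertices.

Cap the faces by discs, and call the components of the complement of $S$ *regions*. A relation among the coordinates in $S$ comes from weights $w_i$ on the faces with $w_i+w_j=0$ across every edge outside $S$. Within a region, one weight determines all the others. If the region contains a vertex, trivalence forces its weights to vanish. Hence
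$$\operatorname{rank}S\ge|S|-\#\{\text{regions containing no vertex}\}.$$

If $S$ is a path with one or two edges, its only region contains a vertex. If $S$ is a two-edge cycle, the two remaining half-edges leave on opposite sides, since $S$ does not bound a face. They lead to other vertices, so every region contains a vertex.

In the third case, let $k$ be the number of half-edges outside $S$ that are attached to $S$. Then $|S|=k+3$. Every region contains one of these half-edges, since $S$ contains no face boundary. A region without a vertex contains at least two. Thus $k\ge1$, and the rank is at least $k+3-\lfloor k/2\rfloor\ge4$. This proves the claim.

On the event in (8), with $z\le cL$, we can now choose successively four independent edges, of lengths at most $x,y,z,z$. A union bound gives (8). If some thresholds exceed $cL$, omit the corresponding conditions. ∎

## 5. Proof of Theorem 1

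Put $\vartheta=V_K/V=1-O(L^{-2})$, so that $d\mu_{WP}=\vartheta J\,d\mu_K$. Define
$$U_f=(J-1)f(\delta_X),\qquad W_f=f(\delta_\Gamma)-f(\delta_X),$$
and omit the subscript when $f=\mathrm{id}$. Theorem 3 and (7) give $|U_f|\le U$ and $|W_f|\le W$. We have
$$\vartheta Jf(\delta_X)-f(\delta_\Gamma)=\vartheta(U_f-W_f)-(1-\vartheta)f(\delta_\Gamma).$$
By (6) and Lemma 7, $\mathbb E_K\delta_\Gamma\lesssim\mathbb E_K(m_1p)^{-1/2}\lesssim1/L$. Therefore, uniformly in $f$,
$$\begin{aligned}\mathcal E_f&=\vartheta\,\mathbb E_K|U_f-W_f|+O(L^{-3}),\\ \mathbb E_{WP}f(\delta_X)-\mathbb E_Kf(\delta_\Gamma)&=\vartheta\,\mathbb E_K(U_f-W_f)+O(L^{-3}).\end{aligned}\tag{9}$$

**The term $W$.** By (7) and $m_1\le p\le s_1$,
$$W\lesssim \mathsf a(m_1)(1+m_1^{-1/2})\cdot\frac1{\max(p,\sqrt p)}\cdot\frac1{s_2}.\tag{10}$$
The first factor is decreasing and integrable on $(0,\infty)$. Lemma 7 gives $\mathbb E_KW\lesssim L^{-3}\log L$.

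**The term $U$ on the thick part.** Every cycle has length at least $b_{\min}$, so $s_1\ge b_{\min}/N$. Theorem 3, Lemma 5(b) and (6) give
$$J-1\lesssim e^{C/\varsigma}e^{-p/2},\qquad\delta_\Gamma\lesssim(\log L+1/\varsigma)/s_2.\tag{11}$$
When $\varsigma=1$, it follows that $U\lesssim(\log L)\,e^{-m_1/4}e^{-p/4}/s_2$. By Lemma 7, this has expectation $O(L^{-3}\log L)$.

**The term $U$ on the thin part.** We show that for $0<x_0\le1$,
$$\mathbb E_K[U;\varsigma<x_0]\le\vartheta^{-1}\mathbb E_{WP}[\delta_X;\varsigma<x_0]\lesssim L^{-3}(x_0^2\log L+x_0).\tag{12}$$
The first inequality is immediate. Suppose $\varsigma<1$, and let $\gamma$ be a systole, which is simple and interior. Let $y$ be the least length of a simple closed geodesic disjoint from $\gamma$, allowing boundary components.

The graph has two distinct cycles whose edges have length at most $s_2$. By Lemma 5, one of them gives a simple geodesic $\beta\ne\gamma$ of length $O(s_2+1/\varsigma)$.

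If $\beta$ crosses $\gamma$, cut along $\gamma$ and take one arc of $\beta$. Together with the copies of $\gamma$ it meets, this arc fills a pair of pants whose boundary lengths are at most $2\ell_X(\beta)+2\varsigma$. At least one of its three boundary geodesics is not a copy of $\gamma$. So whether or not $\beta$ crosses $\gamma$, we have $y\lesssim s_2+1/\varsigma$. Using (11) and $\delta_X\le1$, we get
$$\delta_X\lesssim(\log L+1/\varsigma)/y.$$

By Mirzakhani's formulas, for lengths $x,y\le L$, interior simple geodesics have intensity $\asymp L^{-2}x\,dx$. Disjoint pairs have intensity $\lesssim L^{-4}xy\,dx\,dy$. Separating the cases $y\ge L/K$ and $y<L/K$ gives
$$\mathbb E_{WP}[\delta_X;\varsigma<x_0]\lesssim\int_0^{x_0}\Big(\log L+\frac1x\Big)x\,dx\,\Big(\frac1{L^3}+\frac1{L^4}\int_0^Ldy\Big).$$
This proves (12). Taking $x_0=1$ completes the upper bound.

**The lower bound.** Fix a small $\epsilon>0$, and let $\mathcal B=\{\epsilon/2\le\operatorname{sys}X\le\epsilon\}$. Distinct simple geodesics of length at most 1 are disjoint. The two intensities above therefore give
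$$\mu_{WP}(\mathcal B)\ge c\epsilon^2L^{-2}-O(L^{-4}).$$

On $\mathcal B$, Lemma 5 shows that $\Gamma$ has a cycle of length at most $\epsilon^2$, that all $a_e\le C/\epsilon$, and that $\delta_X\ge\delta(\ell+a)$. Apply Lemma 6(b) in the metric $\ell+a$, using this cycle, a noncommuting loop of length $O(L)$, and $k=\lfloor\sqrt L\rfloor$. Once $L$ is large in terms of $\epsilon$, we get $\delta_X\ge c(\log L)/L$ with $c$ independent of $\epsilon$.

On the other hand, $m_1,p\le\epsilon^2$ and $\delta_\Gamma\lesssim\log(L/p)/s_2$ on $\mathcal B$. Lemma 7 now gives
$$\mathcal E_{\rm id}\ge\mathbb E_{WP}[\delta_X;\mathcal B]-\mathbb E_K[\delta_\Gamma;\mathcal B]\ge\frac{c\epsilon^2\log L-C\epsilon^4\log(L/\epsilon)}{L^3}.$$
Choose $\epsilon$ small and then $L$ large. ∎

## 6. Proof of Theorem 2

Let $\mathbf L=L\lambda$, with $\lambda$ non-resonant.

### 6.1 The constant

For small $c$, the edges of length at most $cL$ are independent. Otherwise, restricting a relation to one region as in Lemma 7 gives a nonzero $w\in\{0,\pm1\}^n$ with $|\sum w_iL_i|\le2NcL$, contradicting non-resonance. The argument of Lemma 7 then gives, for nonnegative nonincreasing $f_i$,
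$$\mathbb E_K[f_1(m_1)f_2(m_2)f_3(m_3)f_4(s_2)]\lesssim L^{-4}\prod_{i=1}^4\int_0^{KL}f_i.\tag{13}$$

A *digon* is a cycle with two edges $e,e'$. Call the other edges *outer*. For each cell and each digon, let $Z$ be the set of points $z$ of the closed cell where exactly $\ell_e$ and $\ell_{e'}$ vanish. Discard empty sets $Z$. The remaining digons do not bound faces.

Choose fixed tangent vectors $u,u'$ to the cell whose $(e,e')$-coordinates are $(1,0)$ and $(0,1)$. In the coordinates
$$\ell=z+xu+yu',\qquad\text{write}\qquad d\mu_K=d\rho_L(z)\,dx\,dy.\tag{14}$$
Here $\rho_L$ is a multiple of Lebesgue measure on $Z$, including the cell's automorphism weight. It does not depend on $u,u'$. Integrals against $\rho_L$ are understood to be summed over all cells and digons. By homogeneity, $\rho_L$ is $L^{-2}$ times the image of $\rho_1$ under $z\mapsto Lz$.

An *excursion* is a nontrivial reduced path of outer edges that starts and ends on the digon. Let $D(z)$ be the length of the shortest excursion, and define
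$$\mathfrak c(\lambda)=\int\frac{d\rho_1(z)}{D(z)}.\tag{15}$$
For the one-holed torus with $\lambda=1$, the measure $\mu_K$ has density 8 on the triangle $\ell_1+\ell_2+\ell_3=\frac12$. There are three digons, each with $D=\frac12$, so $\mathfrak c=48$.

Let $m=m(z)$ be the shortest outer length, and put $s=s_2(z)$ and $R=(ms)^{-1/2}$. Then $m\le s\le D$. Apply (13) with $f_1=f_2=\epsilon^{-1}\mathbf 1_{[0,\epsilon]}$ and $f_3(t)=f_4(t)=t^{-1/2}$. Letting $\epsilon\to0$, Fatou's lemma gives
$$\int R\,d\rho_L\lesssim L^{-3}.\tag{16}$$
In particular, $\mathfrak c(\lambda)$ is finite.

### 6.2 Localization

Put $M=c_0m$, with $c_0$ small. Let $\Omega$ consist of the points (14) with $m\ge\sqrt L$ and $0<x,y\le M$. On $\Omega$, outer lengths are within a factor 2 of those of $z$. The digon consists of the two shortest edges, so different digons give disjoint sets. We claim
$$\mathbb E_K[U+W;\Omega^c]=O(L^{-3}).\tag{17}$$

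Loop edges have length $\asymp L$, so $p\gtrsim m_2$. If $m_3>2\sqrt L$ and $s_1/m_3$ is small enough, the two shortest edges form a digon and the point lies in $\Omega$. Two cases remain.

*Case 1: $m_3\le2\sqrt L$.* By (12), the set $\varsigma<(\log L)^{-1/2}$ contributes $O(L^{-3})$ to $\mathbb E_KU$. Elsewhere, (11) gives $U\le L^{o(1)}e^{-c(m_1+m_2)}/s_2$. For $W$, use (10). Since $1/s_2\le m_3^{-1/4}s_2^{-3/4}$, estimate (13) bounds both remaining contributions by $L^{-27/8+o(1)}$.

*Case 2: $m_3>2\sqrt L$ and $s_1\gtrsim m_3$.* Here $\varsigma=1$. By (6), (7) and (11),
$$U\lesssim e^{-c(m_1+m_2)}(m_3s_2)^{-1/2},\qquad W\lesssim\mathsf a(m_1)(m_2m_3s_2)^{-2/3}.$$
Both have expectation $O(L^{-3})$ by (13). This proves (17).

Now fix $z$ with $m\ge\sqrt L$. Put $F(x,y)=\delta(z+xu+yu')$ and $F_0=F(1,1)$. For $0<x,y\le M+1$, we have $s_1=\max(x,y)$ and $s_2\asymp s$. Lemma 6(a) gives $|\nabla F|\lesssim1/((x+y)s)$. Together with (6) and (7), this yields
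$$F\lesssim\frac1{\sqrt{(x+y)s}},\qquad F_0\lesssim\frac{\log L}s,\qquad|F-F_0|\lesssim\frac{1+|\log(x+y)|}s,\tag{18}$$
$$W\lesssim\frac1s\log\Big(1+\frac{\mathsf a(\min(x,y))}{x+y}\Big).\tag{19}$$

### 6.3 The change of measure

Let $b,b'$ be the two boundary sides joining the arcs $e$ and $e'$. They satisfy $b+b'=x+y$. They share no endpoint, because the digon does not bound a face. Every other boundary side has length at least $\sqrt L/4-3$.

Put $\eta=e^{-\sqrt L/5}$. In both hexagons of the digon, numbering the outer arc 3, we have
$$T_eT_{e'}=\frac{\cosh t_3}{\cosh(t_3+b_3)}=e^{-b_3}(1+O(\eta)).$$
So $b$ and $b'$ both equal $(x+y)/2+O(\eta)$.

Let $Y$ be the matrix with ones in positions $(e,e')$ and $(e',e)$ and zeros elsewhere, and put $q=e^{-(x+y)/2}$. The formula for $\mathcal G$ gives
$$G=I+qY+O(\eta).$$
Up to $O(\eta)$, every $G_H$ equals $2I$, except for the $(e,e')$-blocks of the two hexagons of the digon. These blocks are at least $I$, and
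$$\begin{pmatrix}1+\coth b&1/\sinh b\\1/\sinh b&1+\coth b\end{pmatrix}^{-1}=\frac12\begin{pmatrix}1&-e^{-b}\\-e^{-b}&1\end{pmatrix}.$$
Thus $Q=I-qY+O(\eta)$. Theorem 3 now gives
$$J-1=\frac1{e^{x+y}-1}+O(L^{-3})\qquad(x+y\ge1/L).$$

Put $\widetilde U_f=f(\delta_X)/(e^{x+y}-1)$. Where $x+y<1/L$, Lemma 5(b) gives $\varsigma\lesssim1/\log L$, so $U$ contributes $O(L^{-3})$ there by (12). So does $|\widetilde U_f|\le1/(x+y)$, since $\rho_L$ has mass $O(L^{-2})$. Hence
$$\mathbb E_K[|U_f-\widetilde U_f|;\Omega]=O(L^{-3}).\tag{20}$$

Since $\int_0^\infty t\,dt/(e^t-1)=\pi^2/6$ and $|\delta_X-F_0|\le W+|F-F_0|$, estimates (18) and (19) give
$$\iint_{[0,M]^2}\widetilde U_f\,dx\,dy=\frac{\pi^2}6f(F_0)+O(1/s).\tag{21}$$

### 6.4 The change of exponent

We show that the same main term appears here:
$$\iint_{[0,M]^2}W_f\,dx\,dy=\frac{\pi^2}6f(F_0)+O(R).\tag{22}$$
It suffices to obtain half of it from $x\le y$, since the other half is treated identically. Fix a large constant $y_0$. By (19), the part $y\le y_0$ contributes $O(1/s)$.

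Suppose $y\ge y_0$. Every edge other than $e$ has length at least $y$, and $b_{\min}\ge y/2-3$. By (2) and Lemma 5(a), in each of the two hexagons at $e$ we have $\sinh^2(a_e/2)=e^{-2t}(1+O(e^{-y}))$. Taking the geometric mean gives
$$2\log\cosh(a_e/2)=h(x)+O(e^{-y}),\qquad h(x):=\log(1+e^{-x}).$$
For every other edge, $2\log\cosh(a/2)=O(e^{-y})$.

Consider a closed geodesic $\gamma$ that passes $N'$ times through $e'$ and $N_o$ times through outer edges. Inside the digon its edges alternate, and every passage through $e$ between two passages through $e'$ is a hop. So it has $N'+O(N_o)$ hops at $e$, and $N(\gamma)\le2(N'+N_o)$.

Let $\Gamma^*$ be the graph with coordinates $(z,x,y+h(x))$. Lemma 5(d) gives
$$\ell_X(\gamma)=\ell_{\Gamma^*}(\gamma)+O\big(e^{-y/2}(N'+N_o)\big)+O\big(h(x)N_o\big).$$
The first error is covered by changing each edge other than $e$ by $O(e^{-y/2})$. The second is a relative error $O(h(x)/m)$. By Lemma 6(a) and (18),
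$$|\delta_X-F(x,y+h(x))|\lesssim\frac{e^{-y/2}}s+\frac{h(x)}{m\sqrt{ys}}.$$
The right side has integral $O(R)$ over $0<x\le y\le M$.

For fixed $x$, put $\phi(y)=f(F(x,y))$ and $y_1=\max(x,y_0)$. The remaining integral telescopes:
$$\int_{y_1}^M\big(\phi(y)-\phi(y+h(x))\big)\,dy=\int_{y_1}^{y_1+h(x)}\phi-\int_M^{M+h(x)}\phi.$$
By (18), this equals
$$h(x)\Big[f(F_0)+O\Big(\frac{\log(2+x)}s\Big)+O(R)\Big].$$
Since $\int_0^Mh=\pi^2/12+O(e^{-M})$, integrating in $x$ proves (22).

Combining (16), (17) and (20)–(22), we obtain $\mathbb E_K(U_f-W_f)=O(L^{-3})$, uniformly in $f$. By (9) and Kantorovich duality, the laws of $\delta_X$ and $\delta_\Gamma$ are at Wasserstein distance $O(L^{-3})$. Rescaling by $L$ proves the last assertion of Theorem 2.

### 6.5 The leading term

Bound $\min(\widetilde U,W)$ by $W$ where $x+y\le\log L$, and by $\widetilde U$ elsewhere. Then (18) and (19) give
$$\iint_{[0,M]^2}\min(\widetilde U,W)\,dx\,dy\lesssim\frac{\log\log L}s.$$
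Since $|\widetilde U-W|=\widetilde U+W-2\min(\widetilde U,W)$, equations (9), (16), (17) and (20)–(22) yield
$$\mathcal E_{\rm id}=\vartheta\,\frac{\pi^2}3\int_{m\ge\sqrt L}F_0\,d\rho_L+O\Big(\frac{\log\log L}{L^3}\Big).\tag{23}$$

It remains to evaluate $F_0$. Fix a point $z$ at scale $L=1$, and write $D=D(z)$. The graph defining $F_0(Lz)$ has a digon of length 2 and outer lengths $Lz_e+O(1)$. We claim
$$F_0(Lz)\sim\frac{\log L}{LD}.\tag{24}$$

For the lower bound, apply Lemma 6(b) to the digon and a shortest excursion closed up along the digon, with $k=\lfloor L/\log L\rfloor$.

For the upper bound, put $\theta=(1+\epsilon)(\log L)/(LD)$. If $\theta_0$ is a sufficiently large multiple of $1/L$, depending on $z$, then the sum of $e^{-\theta_0|\omega|}$ over all excursions $\omega$ is bounded. Every excursion has length at least $LD-O_z(1)$, so
$$\sum_\omega e^{-\theta|\omega|}=O_z(L^{-1-\epsilon}).$$
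The corresponding sum over reduced paths inside the digon is $O(1/\theta)=O_z(L)$. Every reduced loop based on the digon alternates between these two kinds of paths. The product of the two sums tends to zero, so the Poincaré series converges at $\theta$ for large $L$. This proves (24).

By (18), $LF_0(Lz)/\log L\lesssim1/s(z)$ on the domain of integration, and this bound is $\rho_1$-integrable by (16). Dominated convergence in (23) gives
$$\frac{L^3}{\log L}\,\mathcal E_{\rm id}(L\lambda)\longrightarrow\frac{\pi^2}3\,\mathfrak c(\lambda).$$
The limit is positive by Theorem 1. ∎
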